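\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\STOP}{\mathcal S^{TOP}}
\newcommand{\KK}{\mathbf K}
\newcommand{\LL}{\mathbb L_\bullet}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\CP}{\mathbb{CP}^2}

\title{A short proof of the additivity\\ of the higher rho invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

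\begin{abstract}
For a closed oriented connected topological manifold $X$ of dimension $n\geq5$ with fundamental group $\Gamma$, Weinberger, Xie and Yu proved that the higher rho invariant is a homomorphism from the structure group $\STOP(X)$ to $K_n(C^*_{L,0}(\widetilde X)^\Gamma)$. We give a short proof of this theorem. Ordinary surgery moves any relation in $\STOP(X)$ to an aspherical cube complex with the homology of $X$, and the analytic structure groups of such a complex vanish. The only analysis left is the bordism invariance of the higher rho invariant of closed manifolds, which we prove directly. No prime is inverted and nothing is assumed about $\Gamma$. The proof also covers the maximal completion and the four-periodic structure group.
\end{abstract}

\section{Introduction}

The higher index of the signature operator is a homotopy invariant. An orientation-preserving homotopy equivalence $f\colon N\to X$ of closed manifolds even supplies a specific path between the index classes of $N$ and $X$. The higher rho invariant $\rho(f)$ is the obstruction to making this path local. It lies in the analytic structure group $K_n(C^*_{L,0}(\widetilde X)^\Gamma)$, where $n=\dim X$ and $\Gamma=\pi_1X$.

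When $X$ is a topological manifold and $n\geq5$, the $h$-cobordism classes of such maps $f$ form an abelian group $\STOP(X)$. The main theorem of Weinberger, Xie and Yu \cite{WXY} says that
\[
\rho\colon \STOP(X)\longrightarrow K_n(C^*_{L,0}(\widetilde X)^\Gamma)
\]
is a group homomorphism. The difficulty is that the addition in $\STOP(X)$ is defined indirectly, by Siebenmann periodicity or by algebraic surgery. The solution in \cite{WXY} is a new model of $\STOP(X)$, built from manifolds with boundary and infinitesimally controlled homotopy equivalences, in which the sum is disjoint union. That model must then be identified with $\STOP(X)$ as a group, and the invariant must be extended to it. These steps involve stratified surgery, a second notion of control, hybrid $C^*$-algebras and uniform subdivisions.

Here we prove the same theorem (Theorem \ref{thm:main}) without any of these constructions. A relation $[f_1]+[f_2]=[f_3]$ in $\STOP(X)$ says that the disjoint union $\xi=f_1\sqcup f_2\sqcup-f_3$ has trivial structure invariant in the sense of Ranicki. The argument has three steps.
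\begin{enumerate}[(1)]
\item There is a homology equivalence $Y\to X$ from a finite complex whose analytic structure groups are zero (Proposition \ref{prop:KT}).
\item Since its structure invariant vanishes, $\xi$ is bordant, through a homotopy equivalence, to a homotopy equivalence over $Y$ (Proposition \ref{prop:lift}).
\item The higher rho invariant is natural and is unchanged by such bordisms (Theorem \ref{thm:bord}).
\end{enumerate}
So $\rho(\xi)$ comes from the zero group, and $\rho(f_1)+\rho(f_2)=\rho(f_3)$.

We use classical surgery theory and the foundations of Lipschitz manifolds, as does \cite{WXY}. Step (1) quotes two further results: Leary's cubical version \cite{Le} of the Kan--Thurston theorem \cite{KT}, and the Baum--Connes conjecture for cubical groups \cite{HK,NR}. The second is a deep theorem, but neither concerns surgery or rho invariants. Steps (2) and (3) are proved below, and no result of \cite{WXY} enters the proofs.

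We take $\rho$ in the form that applies directly to topological manifolds, namely the formula of \cite[Section 4.6]{WXY} for Lipschitz signature operators, as in \cite[Section 9]{WXY}; see Remark \ref{rem:same}. In odd dimensions this is the refined invariant of that paper, whose double is the invariant of the earlier literature.

The invariant originates with Higson and Roe \cite{HR} for smooth manifolds. Piazza and Schick \cite{PS} gave an index-theoretic construction, which Zenobi \cite{Ze} carried over to topological manifolds. Crowley and Macko \cite{CM} proved additivity of the classical rho invariant associated with a finite group. Piazza and Zenobi \cite{PZ} proved additivity of the higher invariant after tensoring with $\mathbb Q$ and passing to $B\Gamma$. Jiang and Liu \cite{JL} reworked the analysis of \cite{WXY} with differential forms, keeping its model of the structure group.

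Several of our tools are borrowed. The rotation of duality operators and the mapping cone with a parameter come from \cite[I, Sections 4 and 7]{HR}, and both are also used in \cite{WXY}. The Kan--Thurston theorem was applied to assembly maps by Block \cite{Bl} and Leary \cite{Le}, and acyclic groups were applied to rho invariants by Chang and Weinberger \cite{CW}. As far as we know, the use of steps (1) and (2) to prove additivity is new.

Section \ref{sec:prelim} collects the analytic background. Section \ref{sec:str} contains steps (1) and (2). In Section \ref{sec:add} we define $\rho$ and deduce the theorem from step (3), which is proved in Section \ref{sec:bord}. Section \ref{sec:per} treats the four-periodic structure group.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and list the analytic facts that we need. Throughout, $X$ is a connected compact manifold or finite complex, with fundamental group $\Gamma$ and universal cover $\widetilde X$. Manifolds are oriented, and homotopy equivalences between them preserve orientation.

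\subsection{Localization algebras}

We work with maximal completions and write
\[
\KK_n(X)=K_n\big(C^*_{L,0}(\widetilde X)^\Gamma_{\max}\big).
\]
The reduced rho invariant is the image of the maximal one under the canonical homomorphism, so this loses nothing.

Let $H$ be a separable Hilbert space with a unital representation of $C(X)$. A relatively compact Borel fundamental domain makes $H\otimes\ell^2\Gamma$ an equivariant $\widetilde X$-module. Its invariant operators of finite propagation form the algebraic tensor product $\mathcal B(H)\odot\mathbb C\Gamma$, and the locally compact ones form $\mathcal K(H)\odot\mathbb C\Gamma$. Fix a faithful representation of $C^*_{\max}\Gamma$ on a Hilbert space $U$, and put
\[
\mathcal M=\mathcal B(H)\otimes C^*_{\max}\Gamma\subset\mathcal B(H\otimes U).
\]
Let $\mathcal D$ be the norm closure of the bounded uniformly continuous functions $T\colon[0,\infty)\to\mathcal M$ such that $T_t\in\mathcal B(H)\odot\mathbb C\Gamma$ for large $t$ and the propagation of $T_t$ in $\widetilde X$ tends to $0$. Using $\mathcal K(H)$ in place of $\mathcal B(H)$ gives an ideal $\mathcal A\subset\mathcal D$, Yu's localization algebra \cite{Yu}. Let $\mathcal J=\{T\in\mathcal A:T_0=0\}$.

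For ample $H$ the ideal $\mathcal J$ is $C^*_{L,0}(\widetilde X)^\Gamma_{\max}$. In general, adding an ample module gives a canonical map $K_n(\mathcal J)\to\KK_n(X)$. An operator between two modules is regarded as an operator on their direct sum.

A map $\psi\colon Y\to X$ induces $\psi_*\colon\KK_n(Y)\to\KK_n(X)$: regard $H$ as a $C(X)$-module and apply $C^*_{\max}\pi_1Y\to C^*_{\max}\Gamma$ to the coefficients, cf.\ \cite{GXY}. There is an exact sequence
\begin{equation}\label{eq:ana}
K_{n+1}(X)\xrightarrow{\mu}K_{n+1}(C^*_{\max}\Gamma)\to\KK_n(X)\to K_n(X)\xrightarrow{\mu}K_n(C^*_{\max}\Gamma),
\end{equation}
in which $\mu$ is the assembly map \cite{Yu}, \cite[Section 6]{XY}.

\subsection{Hilbert complexes}

A \emph{Hilbert complex} is a finitely graded Hilbert space $E=\bigoplus E^p$ with a closed densely defined operator $d$ of degree one such that $d^2=0$. The operator $D=d+d^*$ is self-adjoint. Cohomology means $\ker d/\im d$, without closure, and chain maps are bounded and preserve domains.

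An $n$-dimensional \emph{duality} is a bounded self-adjoint operator $S$, sending $E^p$ to $E^{n-p}$, such that
\begin{equation}\label{eq:dual}
\langle S\,de,e'\rangle+\langle Se,de'\rangle=0\qquad(e,e'\in\dom d)
\end{equation}
and such that the resulting chain map $S\colon(E,d)\to(E,-d^*)$ is a quasi-isomorphism. Two dualities that induce the same map on cohomology are joined by a line segment of dualities.

\begin{lemma}[cf.\ {\cite[I]{HR}}]\label{lem:hilb}
\begin{enumerate}[(a)]
\item If $a\colon C\to E$ is a quasi-isomorphism, then so is $a^*$, for the adjoint differentials. There is a canonical chain map $b\colon E\to C$ such that $ab$ and $(ab)^*$ induce identity maps.
\item A self-adjoint $S$ satisfying \eqref{eq:dual} is a quasi-isomorphism if and only if $D+S$ and $D-S$ are invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
By the closed range theorem, a Hilbert complex is acyclic if and only if $D$ is invertible. In that case the component $h$ of $D^{-1}$ of degree $-1$ satisfies $dh+hd=1$ on $\dom d$.

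For (a), apply this to the mapping cone of $a$, whose adjoint is the mapping cone of $a^*$. Let $b$ be the entry of $h$ that maps $E$ to $C$. Then $db=bd$ and $1-ab=dh'+h'd$, where $h'$ is another entry of $h$. Taking adjoints gives the claim about $(ab)^*$.

For (b), the operator attached to the mapping cone of $S$ is $\left(\begin{smallmatrix}D&S\\S&D\end{smallmatrix}\right)$, which is conjugate to $(D+S)\oplus(D-S)$.
\end{proof}

\subsection{Lipschitz manifolds}\label{sec:lip}

Every closed topological manifold of dimension at least $5$ has a Lipschitz structure. Every Lipschitz structure on the boundary of a compact manifold of dimension at least $6$ extends over the manifold \cite{Su,TV}. A map from a compact Lipschitz manifold to a compact Lipschitz manifold or finite polyhedron is homotopic to a Lipschitz map, relative to the boundary if it is already Lipschitz there \cite{LV}.

Let $W$ be a compact Lipschitz manifold with a continuous map to $X$ and a Riemannian metric that is a product near $\partial W$. The representation $U$ gives a flat bundle $\mathcal U$ on $W$. The $L^2$ forms with values in $\mathcal U$ make up the space $H\otimes U$, where $H$ is the $C(X)$-module of scalar $L^2$ forms. Write $\Omega(W)$ for this space with the maximal domain of the exterior derivative. Write $\Omega(W,\partial W)$ for the same space with the minimal domain, the graph closure of the forms in the maximal domain that vanish near $\partial W$. Up to signs, the Hodge star carries each of these differentials to the adjoint of the other.

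Put $c_p=i^{p(p-1)+\lfloor n/2\rfloor}$, so that
\begin{equation}\label{eq:c}
c_{p+1}=(-1)^pc_p,\qquad c_p=(-1)^{p(n-p)}\,\overline{c_{n-p}}.
\end{equation}
For a closed $n$-manifold $M$, the formula
\[
\langle S_M\alpha,\beta\rangle=c_p\int_M\alpha\wedge\bar\beta\qquad(\deg\alpha=p)
\]
defines a duality on $\Omega(M)$ with $S_M^2=1$. From now on, $\tau$ stands for $\max(t,1)$.

\begin{lemma}\label{lem:wave}
Let $D$ be the operator of $\Omega(W)$ or $\Omega(W,\partial W)$. For $\phi\in C[-\infty,\infty]$ the function $t\mapsto\phi(D/\tau)$ lies in $\mathcal D$. It lies in $\mathcal A$ if $\phi(\pm\infty)=0$.
\end{lemma}

\begin{proof}
The two complexes are the even and odd parts of the de Rham complex of the double of $W$. For the even part this follows by reflection in product charts, and for the odd part by taking adjoints. So we may assume that $W$ is closed.

The functions $\phi(\cdot/\tau)$ depend uniformly continuously on $t$. By approximation we may assume that the Fourier transform of $\phi$ has compact support. The wave operators $e^{isD}$ have finite propagation speed \cite{Hi}. Hence $\phi(D/\tau)$ is given by an element of $\mathcal B(H)\odot\mathbb C\Gamma$, the same for every unitary representation $U$, with propagation $O(1/\tau)$ on the $\Gamma$-cover of $W$. If $\phi(\pm\infty)=0$, this element is locally compact by Teleman's Rellich lemma \cite{Te}. Finally, the map from the cover of $W$ to $\widetilde X$ is uniformly continuous.
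\end{proof}

Let $\kappa\colon W\to P$ be a Lipschitz homotopy equivalence to a finite simplicial complex; one exists by \cite{KS}. Transfer $\mathcal U$ to $P$, and let $C(P)$ be the simplicial cochain complex with these coefficients. The \emph{Whitney map} $a_\kappa\colon C(P)\to\Omega(W)$ sends the cochain with value $e$ on the simplex $[v_0,\dots,v_p]$ to
\[
p!\sum_i(-1)^i\kappa_{v_i}\,d\kappa_{v_0}\wedge\dots\wedge\widehat{d\kappa_{v_i}}\wedge\dots\wedge d\kappa_{v_p}\otimes e.
\]
Here the $\kappa_v$ are the barycentric coordinates of $\kappa$, and $e$ is extended flatly over the open star of the simplex. This is a chain map lying in $\mathcal M$. We use two classical facts about it.

First, the de Rham theorem holds: the cohomology of $\Omega(W)$ is $H^*(W;\mathcal U)$, and $a_\kappa$ induces the isomorphism $\kappa^*$. The usual proof by fine sheaves applies, because the homotopy operator of the Poincar\'e lemma on a cube can be taken $L^2$-bounded and so can be tensored with $U$.

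Second, let $F\colon(V,\partial V)\to(W,\partial W)$ be a Lipschitz homotopy equivalence. It has degree one, so the change of variables formula gives
\begin{equation}\label{eq:deg}
\int_V a_{\kappa F}(c)\wedge\overline{a_{\kappa F}(c')}=\int_W a_\kappa(c)\wedge\overline{a_\kappa(c')}.
\end{equation}

\section{Structure groups and aspherical complexes}\label{sec:str}

In this section we recall the group law on $\STOP(X)$ and show that its relations can be moved to any space with the homology of $X$. Let $n\geq5$.

\subsection{The structure group}

\begin{definition}
An \emph{$n$-cycle over $X$} is a diagram $\xi=(N\xrightarrow{f}M\xrightarrow{\varphi}X)$ in which $f$ is a homotopy equivalence of closed, possibly disconnected, topological $n$-manifolds. It \emph{bounds} if $f$ extends to a homotopy equivalence $V\to W$ of compact manifolds with $\partial V=N$ and $\partial W=M$, and $\varphi$ extends over $W$. Reversing both orientations gives $-\xi$. Two cycles $\xi,\xi'$ are \emph{bordant} if $\xi\sqcup-\xi'$ bounds.
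\end{definition}

Let $\LL$ be the $1$-connective quadratic $L$-spectrum of $\mathbb Z$, and write $L_*=L^h_*$. Ranicki's algebraic surgery sequence
\begin{equation}\label{eq:alg}
H_{n+1}(X;\LL)\xrightarrow{A}L_{n+1}(\Gamma)\xrightarrow{\partial}\mathbb S_{n+1}(X)\to H_n(X;\LL)\xrightarrow{A}L_n(\Gamma)
\end{equation}
is an exact sequence of abelian groups, natural in $X$. Consider a degree one normal map $F$ whose target maps to $X$ and which is a homotopy equivalence on the boundary, if there is one. We write $\sigma(F)$ for the image of its surgery obstruction in $L_*(\Gamma)$. We need the following facts from \cite[Sections 14--18]{Ra}; see also \cite{KMM}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A degree one normal map $f$ of closed $n$-manifolds over $X$ has a normal invariant $\nu(f)\in H_n(X;\LL)$. It is a bordism invariant, and $A\nu(f)=\sigma(f)$. A cycle $\xi$ has a structure invariant $s(\xi)\in\mathbb S_{n+1}(X)$, which maps to $\nu(f)$. Both invariants are natural in $X$, additive under disjoint union, and change sign with the orientation.
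\item\label{S2} If $F$ is a degree one normal map of compact $(n+1)$-manifolds over $X$ whose boundary is a cycle $\xi$, then $\partial\sigma(F)=s(\xi)$.
\item\label{S3} If $X$ is a closed $n$-manifold, then $f\mapsto s(N\xrightarrow{f}X\xrightarrow{=}X)$ is a bijection $\STOP(X)\to\mathbb S_{n+1}(X)$ \cite[Theorem 18.5]{Ra}.
\end{enumerate}

Properties \ref{S1} and \ref{S2} are built into the construction. Both $\nu$ and $s$ are classes of the quadratic kernel of the map, dissected over the dual cells of a polyhedral model of $X$. In \ref{S2}, the dissected kernel of $F$ is a Poincar\'e pair representing $\sigma(F)$, and $\partial$ takes such a pair to its boundary, the dissected kernel of $\xi$.

The bijection \ref{S3} defines the group law on $\STOP(X)$. It agrees with the one given by Siebenmann periodicity \cite[Section 25]{Ra}, \cite{CM}.

\subsection{Moving a cycle to an aspherical complex}

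\begin{proposition}\label{prop:KT}
There are a connected finite complex $Y$ with $\KK_*(Y)=0$ and a map $\psi\colon Y\to X$ that induces an isomorphism on integral homology.
\end{proposition}

\begin{proof}
We may replace $X$ by a homotopy equivalent finite simplicial complex. By \cite[Theorem A]{Le}, every finite simplicial complex receives a homology equivalence from a finite locally CAT(0) cube complex $Y$. Such a $Y$ is aspherical, so its assembly map is the Baum--Connes map of the torsion-free group $\pi_1Y$. This group acts properly by affine isometries on a Hilbert space \cite{NR}. For such groups the maximal Baum--Connes map is an isomorphism \cite{HK}. Now apply \eqref{eq:ana} to $Y$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\psi\colon Y\to X$ be an integral homology equivalence from a finite complex. If $\xi$ is an $n$-cycle over $X$ with $s(\xi)=0$, then $\xi$ is bordant to $\psi_*\eta$ for some $n$-cycle $\eta$ over $Y$.
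\end{proposition}

\begin{proof}
Write $\xi=(N\xrightarrow{f}M\xrightarrow{\varphi}X)$. By the Atiyah--Hirzebruch spectral sequence, $\psi$ induces isomorphisms on $H_*(-;\LL)$ and on the oriented topological bordism groups of $(-)\times G/TOP$.

\emph{Step 1: a normal bordism.} The map $\varphi$ and the classifying map of the normal map $f$ give a map $M\to X\times G/TOP$. Its bordism class comes from $Y\times G/TOP$. So it extends over a manifold $W$ with $\partial W=M\sqcup-M'$, in such a way that its restriction to $M'$ factors through $Y\times G/TOP$.

The space $G/TOP$ is simply connected, and $\pi_1Y$ and $\Gamma$ are finitely presented. Do surgery on $0$-spheres and circles, first in $M'$ over $Y\times G/TOP$ and then in the interior of $W$ over $X\times G/TOP$. This makes $M'$ and $W$ connected, with $\pi_1M'=\pi_1Y$ and $\pi_1W=\Gamma$. The map $W\to G/TOP$ classifies a degree one normal map
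\[
(F;f,f')\colon(V;N,N')\to(W;M,M').
\]

\emph{Step 2: surgery on the new end.} By \ref{S1} we have $\psi_*\nu(f')=\nu(f)=0$. Hence $\nu(f')=0$ in $H_n(Y;\LL)$, and the surgery obstruction $A\nu(f')\in L_n(\pi_1M')$ vanishes. After attaching a normal bordism to $F$, we may assume that $f'$ is a homotopy equivalence. It defines a cycle $\xi'$ over $Y$. As $\nu(f')=0$, we have $s(\xi')=\partial y$ for some $y\in L_{n+1}(\pi_1Y)$.

\emph{Step 3: surgery on the bordism.} By \ref{S2},
\[
\partial\sigma(F)=s(\xi)-\psi_*s(\xi')=-\partial\psi_*y.
\]
So $\sigma(F)+\psi_*y$ lies in $A\,H_{n+1}(X;\LL)=\psi_*A\,H_{n+1}(Y;\LL)$. Therefore $\sigma(F)=\psi_*z$ for some $z\in L_{n+1}(\pi_1Y)$.

Wall realization \cite[Chapter 10]{Wa} gives a normal bordism over $M'\times[0,1]$, with obstruction $-z$, from $f'$ to another homotopy equivalence. The latter defines a cycle $\eta$ over $Y$. Gluing this bordism to $F$ gives a normal map with boundary $\xi\sqcup-\psi_*\eta$ and with obstruction zero in $L_{n+1}(\Gamma)=L_{n+1}(\pi_1W)$. Surgery relative to the boundary turns it into a homotopy equivalence.
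\end{proof}

\section{Additivity of the higher rho invariant}\label{sec:add}

In this section we define the higher rho invariant of a cycle and prove the main theorem, granting bordism invariance.

\subsection{Local complexes}

\begin{definition}
A \emph{local complex} $E$ over $X$ is a family of Hilbert complexes $E_t=(H\otimes U,d_t)$, $t\geq0$, with $d_t=d/\tau+r$. Here $H$ is a graded $C(X)$-module, $d$ is a differential for which the conclusion of Lemma \ref{lem:wave} holds, and $r$ is a bounded operator of propagation zero. The \emph{chain maps}, \emph{quasi-isomorphisms} and \emph{dualities} of local complexes are the elements of $\mathcal D$ that have these properties on the Hilbert direct sum $\bigoplus_tE_t$.
\end{definition}

Thus a duality is a family of dualities $S_t$ for which $\|(D_t\pm S_t)^{-1}\|$ is bounded, where $D_t=d_t+d_t^*$. On a bounded interval of $t$ the bound is automatic, by continuity. Note that $E_t$ is constant for $t\leq1$.

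Let $R\in\mathcal D$ be self-adjoint and let $D=d+d^*$. By a Neumann series, $(D/\tau+R\pm i\mu)^{-1}\in\mathcal A$ for large $\mu$. Hence $\phi(D/\tau+R)\in\mathcal A$ for all $\phi\in C_0(\mathbb R)$. The resolvent identity and the formula
\[
\arctan x=\frac12\int_1^\infty\big((x+i\mu)^{-1}+(x-i\mu)^{-1}\big)\,d\mu
\]
show that $\phi(D/\tau+R)-\phi(D/\tau)$ lies in $\mathcal A$ and is continuous in $R$ when $\phi=\arctan$. By Stone--Weierstrass the same holds for all $\phi\in C[-\infty,\infty]$.

Consequently, two $n$-dimensional dualities $S,T$ of $E$ with $S_0=T_0$ have a difference class in $K_n(\mathcal J)$, and so in $\KK_n(X)$:
\[
\delta(S,T)=
\begin{cases}
\big[(D_t+S_t)(D_t+T_t)^{-1}\text{ on the part of even degree}\big],&n\text{ odd},\\[2pt]
[\chi(D_t+S_t)]-[\chi(D_t+T_t)],&n\text{ even}.
\end{cases}
\]
Here $\chi$ is the indicator function of $(0,\infty)$. The first formula is the invertible $1+(S_t-T_t)(D_t+T_t)^{-1}\in1+\mathcal J$. The second is a pair of projections in $\mathcal D$ with difference in $\mathcal J$. The class $\delta$ is additive under direct sums, vanishes when $S=T$, and is invariant under norm-continuous deformations of $(r,S,T)$.

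\subsection{The higher rho invariant}

\begin{definition}
A \emph{triple} $(E,E',g)$ consists of local complexes $E,E'$ with $n$-dimensional dualities $S,S'$ independent of $t$, and a quasi-isomorphism $g\colon E_0\to E'_0$ in $\mathcal M$ such that $g^*S'g$ and $S$ induce the same map on cohomology.
\end{definition}

For $(x,z)$ in the unit sphere of $\mathbb R\times\mathbb C$, put
\[
\Sigma(x,z)=\begin{pmatrix}xS&\bar z\,g^*S'\\ z\,S'g&-xS'\end{pmatrix}.
\]
Its pull-back $(1\oplus g)^*\Sigma(x,z)(1\oplus g)$ induces the same map as $\left(\begin{smallmatrix}x&\bar z\\z&-x\end{smallmatrix}\right)\otimes S$. So $\Sigma(x,z)$ is a duality of $E_0\oplus E_0'$. Define a duality $\Sigma$ of the local complex $E\oplus E'$ by
\[
\Sigma_t=\Sigma(-\cos\pi t,\sin\pi t)\quad(t\leq1),\qquad \Sigma_t=S\oplus-S'\quad(t\geq1).
\]
Regarding $\Sigma_0=-S\oplus S'$ as a constant family, set
\[
\rho(E,E',g)=\delta(\Sigma,\Sigma_0)\in\KK_n(X).
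\]
In a triple, the map induced by $g$ determines the one induced by $g^*$, and hence those induced by all $\Sigma_t$. So $\rho(E,E',g)$ depends on $g$ only through its effect on cohomology.

Our triples all arise in one way. Let $C$ be a finite complex of copies of $U$ whose differential is a matrix over $\mathbb C\Gamma$. Suppose that $a\colon C\to E_0$ and $a'\colon C\to E_0'$ are quasi-isomorphisms in $\mathcal M$ with $a^*Sa=a'^*S'a'$. Let $b$ be the inverse of $a$ from Lemma \ref{lem:hilb}, and put
\begin{equation}\label{eq:g}
g=a'b.
\end{equation}
The operator of the mapping cone of $a$ differs from $0\oplus D_0$ by an element of $\mathcal M$. So its inverse lies in $\mathcal M$, and so does $b$. Since $g^*S'g=(ab)^*S(ab)$, we obtain a triple.

Call a cycle $\xi=(N\xrightarrow{f}M\to X)$ \emph{Lipschitz} if $M$ and $N$ are given Lipschitz structures and Riemannian metrics, and $f$ is Lipschitz. Then $\Omega(M)$ and $\Omega(N)$, with differentials $d/\tau$, are local complexes with dualities $S_M$ and $S_N$.

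\begin{definition}\label{def:rho}
The \emph{higher rho invariant} of a Lipschitz cycle is
\[
\rho(\xi)=\rho(\Omega(M),\Omega(N),g),
\]
for any triple in which $g$ induces $f^*$ on cohomology.
\end{definition}

Such a $g$ exists: by \eqref{eq:deg} we can take $a=a_\kappa$ and $a'=a_{\kappa f}$ in \eqref{eq:g}. The invariant is additive under disjoint union. It is also natural:
\begin{equation}\label{eq:nat}
\rho(\psi_*\eta)=\psi_*\rho(\eta)\qquad\text{for }\psi\colon Y\to X.
\end{equation}
Indeed, the change of coefficients carries the operators $\phi(D/\tau)$ to their counterparts over $X$, by the proof of Lemma \ref{lem:wave}. It does the same to $S_M$, $S_N$ and the Whitney maps, and hence to everything built from them.

\begin{remark}\label{rem:same}
This is the invariant of \cite[Sections 4.6 and 9]{WXY}. For $t\geq1$, both constructions use the rescaled operator and the pair of dualities $\pm(S\oplus-S')$. Following \cite[I, Section 4]{HR}, the construction in \cite{WXY} joins this pair to a pair of equal dualities by a segment, a quarter rotation and a change of phase. Each duality on the way induces the same map as some $\Sigma(x,z)$. So, up to segments, that path and ours are paths in $S^2\times S^2$ from one point to the diagonal, and any two such paths are homotopic. The invariant is also described in \cite{WXY} through auxiliary PL manifolds. We do not use that description; for its agreement with the Lipschitz one, see \cite[proof of Proposition 9.1]{WXY}.
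\end{remark}

\subsection{The main theorem}

The following result is proved in Section \ref{sec:bord}.

\begin{theorem}\label{thm:bord}
If a Lipschitz $n$-cycle $\xi$ with $n\geq5$ bounds topologically, then $\rho(\xi)=0$.
\end{theorem}

Applied to a cylinder, this gives $\rho(-\xi)=-\rho(\xi)$. Hence bordant Lipschitz cycles have the same invariant. Every cycle can be made Lipschitz by a homotopy of $f$, and any two ways of doing so are bordant. So $\rho$ is defined on bordism classes of topological cycles, and in particular on $\STOP(X)$.

\begin{theorem}\label{thm:main}
Let $n\geq5$. If $\xi$ is an $n$-cycle over $X$ with $s(\xi)=0$, then $\rho(\xi)=0$. Consequently, for every closed oriented connected topological $n$-manifold $X$,
\[
\rho\colon\STOP(X)\to K_n(C^*_{L,0}(\widetilde X)^\Gamma)
\]
is a group homomorphism, for both the maximal and the reduced completion.
\end{theorem}

\begin{proof}
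Choose $\psi\colon Y\to X$ as in Proposition \ref{prop:KT} and $\eta$ as in Proposition \ref{prop:lift}. By Theorem \ref{thm:bord} and \eqref{eq:nat}, we have $\rho(\xi)=\psi_*\rho(\eta)$. This is zero because $\KK_n(Y)=0$.

If $[f_1]+[f_2]=[f_3]$ in $\STOP(X)$, then $s(f_1\sqcup f_2\sqcup-f_3)=0$ by \ref{S1} and \ref{S3}. Hence $\rho(f_1)+\rho(f_2)-\rho(f_3)=0$.
\end{proof}

\section{Bordism invariance of the higher rho invariant}\label{sec:bord}

In this section we prove Theorem \ref{thm:bord}. We replace the de Rham complex of $\partial W$ by the mapping cone of $\Omega(W,\partial W)\to\Omega(W)$, and then scale this map to zero.

\subsection{Two lemmas on triples}

\begin{lemma}\label{lem:retract}
Let $(E,E',g)$ be a triple, and let $B,B'$ be local complexes with constant dualities $T,T'$. Let $j\colon B\to E$ be a quasi-isomorphism with $j^*Sj=T$, and let $k$ be a chain map with $kj=1$, both constant for $t\leq1$. Let $j',k'$ be the same for $B',E'$. Then $(B,B',k'gj)$ is a triple, and its invariant is $\rho(E,E',g)$.
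\end{lemma}

\begin{proof}
Since $k'j'=1$, and $j'$ and $j'^*$ are quasi-isomorphisms, $j'k'$ and its adjoint induce identity maps. It follows that $(B,B',k'gj)$ is a triple. Put $J=j\oplus j'$ and $K=k\oplus k'$. The dualities $J^*\Sigma_tJ$ induce the same maps as those of the new triple, and equal them for $t=0$ and $t\geq1$. So the new invariant is $\delta(J^*\Sigma J,J^*\Sigma_0J)$.

Put $\Theta=T\oplus T'$. Pull back the pair $(\Sigma\oplus\Theta,\Sigma_0\oplus\Theta)$ along the quasi-isomorphisms
\[
\begin{pmatrix}\cos\theta&J\sin\theta\\-K\sin\theta&\cos\theta\end{pmatrix},\qquad0\leq\theta\leq\pi/2.
\]
This deforms it to $(K^*\Theta K\oplus J^*\Sigma J,\ K^*\Theta K\oplus J^*\Sigma_0J)$. Equal summands contribute zero, so $\delta(\Sigma,\Sigma_0)=\delta(J^*\Sigma J,J^*\Sigma_0J)$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $(E,E',g)$ be a triple in which $E=E_+\oplus E_-$ and $E'=E'_+\oplus E'_-$ as local complexes. If $g$ preserves the summands, and $S$ and $S'$ exchange them, then $\rho(E,E',g)=0$.
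\end{lemma}

\begin{proof}
Let $\epsilon$ be $\pm1$ on the summands with subscript $\pm$. For $(x,y,z)$ in the unit sphere of $\mathbb R^3$, consider the self-adjoint operator
\[
\Sigma(x,z)+iy\,\epsilon(S\oplus S').
\]
Its pull-back by $1\oplus g$ induces the same map as $(m+iy\epsilon)(S\oplus S)$, where $m=\left(\begin{smallmatrix}x&z\\z&-x\end{smallmatrix}\right)$. Since $(m+iy\epsilon)(m-iy\epsilon)=1$, it is a duality of $E_0\oplus E'_0$.

The path $\Sigma_t$ runs along a half circle in the plane $y=0$. Rotate this half circle about the $x$-axis into the plane $z=0$. There the operator is $(x+iy\epsilon)S\oplus(-x+iy\epsilon)S'$, which does not involve $g$. The factors $\pm x+iy\epsilon$ are unitary chain automorphisms for all $t$. So every uniformly continuous path $(x_t,y_t)$, $t\geq0$, in the circle gives a duality of $E\oplus E'$. Contracting our path to its initial point deforms $\Sigma$ to $\Sigma_0$.
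\end{proof}

\subsection{The mapping cone of a manifold with boundary}

Let $W$ be a compact Lipschitz $(n+1)$-manifold over $X$ with boundary $M$. Assume that it has a metric collar $[0,1]\times M$, with coordinate $x$ vanishing on $M$, on which the map to $X$ is independent of $x$. For $\lambda\in[0,1]$ define a local complex $E(W,\lambda)$ by
\[
E(W,\lambda)^p=\Omega^p(W)\oplus\Omega^{p+1}(W,M),\qquad d_t(\alpha,\beta)=(d\alpha/\tau+\lambda\beta,\,-d\beta/\tau).
\]
For $e=(\alpha,\beta)$ of degree $p$ and $e'=(\alpha',\beta')$, put
\[
\langle S_We,e'\rangle=-c_p\int_W\big(\beta\wedge\bar\alpha'+(-1)^p\alpha\wedge\bar\beta'\big).
\]
By \eqref{eq:c}, $S_W$ is a self-adjoint unitary made of Hodge stars. It exchanges the two summands. In \eqref{eq:dual} the two terms containing $\lambda$ cancel, leaving
\[
\frac{c_p}{\tau}\int_Wd\big((-1)^p\beta\wedge\bar\alpha'+\alpha\wedge\bar\beta'\big).
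\]
This is zero because $\beta$ and $\beta'$ lie in the minimal domain. Moreover $S_W$ maps $\dom d_t$ onto $\dom d_t^*$. So it is an isomorphism of complexes, and hence a duality of $E(W,\lambda)$ for every $\lambda$.

Fix a smooth function $u$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1)$. Regard forms on $M$ as forms on the collar, and define
\[
j_t\omega=\sqrt\tau\,\big(u(\tau x)\,\omega,\ -u'(\tau x)\,dx\wedge\omega\big),\qquad k_t=S_Mj_t^*S_W.
\]

\begin{lemma}\label{lem:collar}
The map $j\colon\Omega(M)\to E(W,1)$ is a quasi-isomorphism of local complexes with $j^*S_Wj=S_M$, and $k$ is a chain map with $kj=1$. If $e$ equals $(\omega,0)$ on the collar, for a form $\omega$ on $M$, then $k_0e=\omega$.
\end{lemma}

\begin{proof}
The family $j$ is bounded and uniformly continuous, and has propagation zero. So $j$ and $k$ lie in $\mathcal D$. Multiplying all lengths by $\tau$ identifies the data at time $t$ unitarily with the data at time $0$ for the rescaled manifold. It is therefore enough to treat $t=0$, with bounds that depend only on $u$.

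We then have $j\omega=(u\omega,-du\wedge\omega)$, which is a chain map. Hence so is $k$. For $\omega$ of degree $p$ and $e$ as in the statement,
\[
\langle S_Wj\omega,j\omega'\rangle=c_p\int_Wd(u^2)\wedge\omega\wedge\bar\omega',\qquad
\langle S_We,j\omega'\rangle=c_p\int_Wdu\wedge\omega\wedge\bar\omega'.
\]
Both equal $\langle S_M\omega,\omega'\rangle$. Thus $j^*S_Wj=S_M$, $kj=1$ and $ke=\omega$.

It remains to show that $j$ is onto on cohomology, with bounds. On the collar, let $I_y$ be the operator that contracts a form with $\partial_x$ and integrates it from $y$ to $x$. Put $I=\int_0^1I_y\,dy$. These operators have norm at most $1$. The homotopy formula gives $dI_0+I_0d=1$ on the minimal domain, and $dI+Id=1-\Pi$ on the maximal domain, where $\Pi$ averages the tangential part over $x$.

Let $(\alpha,\beta)$ be a cocycle, so that $\beta=-d\alpha$ lies in the minimal domain. Then $dI_0\beta=\beta$, and $uI_0\beta$ lies in the minimal domain. The form $\alpha+I_0\beta$ is closed on the collar, so
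\[
\alpha+I_0\beta=\omega+d\zeta,\qquad\text{where }\ \omega=\Pi(\alpha+I_0\beta),\quad\zeta=I(\alpha+I_0\beta),
\]
and $\omega$ is a closed form on $M$. The cocycle $(\alpha,\beta)-j\omega-d_0(u\zeta,-uI_0\beta)$ has first component
\[
\gamma=(1-u)\alpha-du\wedge\zeta.
\]
This vanishes near $M$ and so lies in the minimal domain. The cocycle is therefore $(\gamma,-d\gamma)=d_0(0,\gamma)$, and
\[
(\alpha,\beta)=j\omega+d_0(u\zeta,\ \gamma-uI_0\beta).
\]
The norms of $\omega$, $\zeta$, $\gamma$ and $I_0\beta$ are at most $\|(\alpha,\beta)\|$ times a constant depending only on $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bord}}

Let $\xi=(N\xrightarrow{f}M\to X)$ be the boundary of $V\xrightarrow{F}W\to X$. By Section \ref{sec:lip} we may assume that $V$, $W$ and $F$ are Lipschitz, extending the given data. Choose a Lipschitz homotopy equivalence $\kappa\colon(W,M)\to(P,Q)$ to a finite simplicial pair. Attach external metric collars to $V$ and $W$. Extend $F$ over them by $1\times f$, and extend $\kappa$ and the map to $X$ so that they are independent of $x$.

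Let $C(\lambda)$ be the complex with terms $C^p(P)\oplus C^{p+1}(P,Q)$ and differential $(c,c')\mapsto(dc+\lambda c',-dc')$. Since $\kappa$ maps the collar into $Q$, the Whitney forms of relative cochains vanish there. So the Whitney maps of $\kappa$ and $\kappa F$ give chain maps
\[
a_W\colon C(\lambda)\to E(W,\lambda)_0,\qquad a_V\colon C(\lambda)\to E(V,\lambda)_0.
\]
By \eqref{eq:deg} we have $a_W^*S_Wa_W=a_V^*S_Va_V$.

Let $a_M,a_N$ be the Whitney maps of the boundaries. Let $j,k$ and $j',k'$ be the maps of Lemma \ref{lem:collar} for $W$ and $V$. Restriction $\operatorname{res}(c,c')=c|_Q$ is a quasi-isomorphism $C(1)\to C(Q)$, and the last part of Lemma \ref{lem:collar} gives
\begin{equation}\label{eq:res}
k_0\,a_W=a_M\operatorname{res},\qquad k_0'\,a_V=a_N\operatorname{res}.
\end{equation}
Hence $a_W$ is a quasi-isomorphism for $\lambda=1$. Its restriction $C(P)\to\Omega(W)$ is one by the de Rham theorem. By the five lemma so is $C(P,Q)\to\Omega(W,M)$, and then so is $a_W$ for every $\lambda$. The same holds for $a_V$.

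Formula \eqref{eq:g} now gives triples $(E(W,\lambda),E(V,\lambda),g_\lambda)$ with $g_\lambda=a_Vb_\lambda$. The operator of the mapping cone of $a_W$ depends on $\lambda$ through a bounded linear term, so $b_\lambda$ is norm-continuous in $\lambda$. All these triples therefore have the same invariant.

For $\lambda=1$, equation \eqref{eq:res} shows that $k'g_1j$ induces $a_Na_M^{-1}=f^*$ on cohomology. By Lemmas \ref{lem:retract} and \ref{lem:collar}, the invariant is $\rho(\xi)$.

For $\lambda=0$, each complex is the direct sum of its absolute and relative parts. The maps $a_W$, $a_V$ and $b_0$ preserve these parts, and the dualities exchange them. By Lemma \ref{lem:hyp}, the invariant is zero. \qed

\section{Compatibility with periodicity}\label{sec:per}

In this section we extend $\rho$ to the four-periodic structure group
\[
\overline{\mathbb S}_{n+1}(X)=\varinjlim_k\mathbb S_{n+4k+1}(X).
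\]
The maps in the direct system are the periodicity maps \cite[Section 25]{Ra}. They are given by the product with $\CP$, and send $s(\xi)$ to $s(\xi\times\CP)$.

\begin{lemma}\label{lem:cp}
For every Lipschitz cycle $\xi$ we have $\rho(\xi\times\CP)=\rho(\xi)$.
\end{lemma}

\begin{proof}
Use product metrics and the map $g\otimes1$. By Hodge theory, the scalar de Rham complex of $\CP$ is the orthogonal sum of three subcomplexes:
\[
\mathbb C\omega,\qquad\Omega^0\oplus\Omega^1\oplus d\Omega^1,\qquad d^*\Omega^3\oplus\Omega^3\oplus\Omega^4.
\]
Here $\omega=*\omega$ is the K\"ahler form, scaled to have norm one. The Hodge star exchanges the last two summands, so together they contribute zero by Lemma \ref{lem:hyp}. The first summand reproduces the triple of $\xi$ with degrees shifted by two, since $c_p$ is unchanged when $(p,n)$ is replaced by $(p+2,n+4)$.
\end{proof}

\begin{corollary}\label{cor:per}
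There is a unique homomorphism $\overline{\mathbb S}_{n+1}(X)\to\KK_n(X)$ sending $s(\xi)$ to $\rho(\xi)$ for all cycles $\xi$ of dimension $n+4k\geq5$. If $X$ is a closed manifold of dimension $n\geq5$, its composite with $\STOP(X)\to\overline{\mathbb S}_{n+1}(X)$ is the homomorphism of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
For large $m$, embed a polyhedral model of $X$ in $\mathbb R^m$, and let $Z$ be the double of a regular neighbourhood. Then $X$ is a homotopy retract of the closed $m$-manifold $Z$. By \ref{S3} for $Z$, every element of $\mathbb S_{m+1}(X)$ has the form $s(\xi)$. By Theorem \ref{thm:main}, the rule $s(\xi)\mapsto\rho(\xi)$ is a well-defined homomorphism on $\mathbb S_{m+1}(X)$. By Lemma \ref{lem:cp} these homomorphisms pass to the limit, and the rule holds in all dimensions $n+4k\geq5$.
\end{proof}

\begin{remark}
In \cite{WXY} the invariant is defined on the homology manifold structure group by identifying that group with the four-periodic one, using \cite{BFMW}. Wherever that identification holds, Corollary \ref{cor:per} gives the homology manifold form of the theorem as well. We do not use the identification; see \cite{LaV} for a recent discussion of it.
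\end{remark}

\end{document}
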